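\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{Note}[theorem]{Note}
\newenvironment{note}{\begin{Note} \rm}{\end{Note}}
\newtheorem{Problem}[theorem]{Problem}
\newenvironment{problem}{\begin{Problem} \rm}{\end{Problem}}
\newcommand{\qed}{\hfill$\Box$}
\newenvironment{proof}{\medskip\noindent{\bf Proof.\ }}{\qed\medskip}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.\ }}{\qed\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\form}[1]{\langle #1 \rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

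\begin{center}
\LARGE \bf
The bilinear form of a sharp tridiagonal pair
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\smallskip

\begin{quote}
\small
\begin{center}
\bf Abstract
\end{center}

Fix a field $\K$ and a nonzero finite-dimensional $\K$-vector space $V$.
A tridiagonal pair on $V$ consists of two diagonalizable maps $A,A^*$ that
together act irreducibly, each being block tridiagonal with respect to some
ordering of the eigenspaces of the other. The pair is sharp if the first
eigenspace in each ordering is a line. Nomura and Terwilliger showed that for
a sharp pair, $A$ and $A^*$ are self-adjoint with respect to a nondegenerate
symmetric bilinear form on $V$, provided that sharp tridiagonal systems are
determined by their parameter arrays. They verified this hypothesis in a later
paper. We give a short proof of the unconditional statement, starting from the
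definition of a tridiagonal pair. The main step is one extremal argument, whose
only tool is Lagrange interpolation. The same step also gives short proofs of
the hypothesis itself, and of sharpness over an algebraically closed field.
\end{quote}

\section{Tridiagonal pairs}

In what follows $\K$ is an arbitrary field, $V$ is a nonzero
finite-dimensional $\K$-vector space, and $\End(V)$ is the algebra of linear
maps $V \to V$. Here is the object that we study.

\begin{definition} \cite{ITT} \label{def:pair}
Maps $A,A^* \in \End(V)$ form a {\em tridiagonal pair} on $V$ if they have the
following four properties.
\begin{itemize}
\item[(i)] Both maps are diagonalizable.
\item[(ii)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that
$A^*V_i \subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
\item[(iii)] The eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_\delta$
so that $AV^*_i \subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
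\item[(iv)] The only subspaces invariant under both maps are $0$ and $V$.
\end{itemize}
A space whose subscript is out of range is read as $0$. The star is only a
label, and does not indicate an adjoint.
\end{definition}

Background can be found in \cite{ITT,NT:sharp,NT:shape,INT}. One always has
$d=\delta$ and $\dim V_i=\dim V^*_i$ \cite[Lemma 4.5, Corollary 5.7]{ITT}.
Following \cite{NT:sharp}, the pair is called {\em sharp} if $V_0$ and $V^*_0$
have dimension $1$. Our purpose is to give a simple proof of the next result.

\begin{theorem} \label{thm:main}
Let $A,A^*$ be a sharp tridiagonal pair on $V$. Then $V$ carries a
nondegenerate symmetric bilinear form $\form{\;,\,}$ such that
\begin{equation} \label{eq:adjoint}
 \form{Au,v}=\form{u,Av}, \qquad \form{A^*u,v}=\form{u,A^*v}
 \qquad\qquad (u,v \in V).
\end{equation}
Every bilinear form on $V$ that satisfies \eqref{eq:adjoint} is a scalar
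multiple of this one.
\end{theorem}

The theorem is due to Nomura and Terwilliger. In \cite[Theorem 11.4]{NT:sharp}
they proved it under the hypothesis that a sharp tridiagonal system is
determined up to isomorphism by its parameter array. For this they used the
split decomposition and a trace formula to show that a system and its dual have
the same array. They removed the hypothesis in
\cite[Theorems 1.4, 1.6]{NT:structure}, and the outcome is the simplest earlier
proof of Theorem \ref{thm:main} that we know. It rests on the identity
\begin{equation} \label{eq:old}
 e^*_rDD^*De^*_s=\sum_{t=0}^{\lfloor (r+s)/2\rfloor} e^*_rDe^*_tDe^*_s
\end{equation}
in an algebra given by generators and relations. This identity is obtained by
nested inductions, with many cases, in a triple tensor product. A further
induction extends it to longer products, and this leads to the isomorphism
theorem and then to the form. Special families of pairs had been treated in
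\cite{AC,IT:Krawt,IT:aug}.

We take a direct route. Let $E^*_0$ be the projection onto $V^*_0$ along the
other eigenspaces of $A^*$. We show that for a word $w$ in $A,A^*$, the map
$E^*_0wE^*_0$ is unchanged when $w$ is read backwards. The form can then be
written down. To get the reversal property we consider alternating products of
polynomials in $A$ and $A^*$, and in a counterexample we examine a factor of
least degree, placed as far to the left as possible. Interpolation either
lowers that degree or moves it one place to the left.

Sections \ref{sec:idem}--\ref{sec:form} contain the whole proof and quote no
result about tridiagonal pairs. In particular they do without \eqref{eq:old},
the split decomposition, the parameter array, the dual system, and the
isomorphism theorem. Sections \ref{sec:array} and \ref{sec:corner} are
supplementary; there we use the same method to recover two other theorems of
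\cite{NT:structure}.

\begin{note}
Our contribution is the proof of Proposition \ref{prop:key} and its direct use
for word reversal. Several ingredients have precedents.
Lemma \ref{lem:band} is standard, and Lemma \ref{lem:interp} is a dual version
of the Vandermonde lemma \cite[Lemma 3.4]{NT:structure}.
Ito and Terwilliger \cite[Section 2]{IT:shape} use the higher order $q$-Serre
relations to rewrite $x^iy^bx^j$ in terms of words whose first exponent is at
most $b$ or whose last exponent is less than $b$, and they combine this with a
minimal counterexample. The two cases in our proof of Proposition
\ref{prop:key} are a counterpart of that rule for arbitrary eigenvalues.
The choice of the integer $m$ in that proof is related to the row and column
induction in \cite[Theorem 7.1]{NT:towards}. Finally, the passage from a
reversal-invariant functional to a form is the usual construction of a
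contravariant (Shapovalov) form.
\end{note}

\section{The primitive idempotents} \label{sec:idem}

From now on $A,A^*$ is a tridiagonal pair on $V$, with eigenspaces listed as in
Definition \ref{def:pair}. Write $\theta_i$ for the eigenvalue of $A$ on $V_i$,
and $E_i$ for the projection onto $V_i$ along the other eigenspaces of $A$.
The maps $E_0,\ldots,E_d$ form a basis of the algebra $\D=\K[A]$ and are called
its {\em primitive idempotents}. For a polynomial $p \in \K[\lambda]$ we have
\[
 p(A)=\sum_{i=0}^d p(\theta_i)E_i.
\]
The {\em degree} of $X \in \D$ is the least degree of a polynomial $p$ with
$X=p(A)$, where $\deg 0=-\infty$. Starting from $A^*$ instead, we get
$\theta^*_i$, $E^*_i$, $\D^*$ and a degree on $\D^*$. The two lemmas below also
hold with the roles of $A$ and $A^*$ exchanged.

\begin{lemma} \label{lem:band}
If $X \in \D$ and $|i-j|>\deg X$, then $E^*_iXE^*_j=0$.
\end{lemma}

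\begin{proof}
By Definition \ref{def:pair}(iii), $XV^*_j$ lies in the sum of the spaces
$V^*_r$ with $|r-j| \leq \deg X$.
\end{proof}

\begin{lemma} \label{lem:interp}
Let $h$ be a linear map from $\D$ to a vector space, and suppose that
$J=\{i \mid h(E_i) \neq 0\}$ is nonempty. Then $h(X) \neq 0$ for some
$X \in \D$ with $\deg X<|J|$.
\end{lemma}

\begin{proof}
Choose $i \in J$ and put $p=\prod_{j \in J,\, j \neq i}(\lambda-\theta_j)$.
Then $h(p(A))=p(\theta_i)h(E_i) \neq 0$.
\end{proof}

\section{Banded maps} \label{sec:banded}

This section contains the main step. Put $\D_k=\D$ for odd $k$ and
$\D_k=\D^*$ for even $k$. Fix an odd integer $n \geq 3$. We consider sequences
$(X_1,\ldots,X_n)$ with $X_k \in \D_k$, and we always set
\[
 X_0=X_{n+1}=E^*_0.
\]
Thus for $1 \leq k \leq n$ the term $X_k$ has two {\em neighbors}
$X_{k-1},X_{k+1}$, and both lie in $\D_{k+1}$.

\begin{definition} \label{def:banded}
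A multilinear map $f$ from $\D_1 \times \cdots \times \D_n$ to a vector space
is {\em banded} if it vanishes on every sequence in which the neighbors of some
term $X_k$ $(1 \leq k \leq n)$ are the $i$th and $j$th primitive idempotents of
$\D_{k+1}$, with $|i-j|>\deg X_k$.
\end{definition}

By Lemma \ref{lem:band}, each of the products
\begin{equation} \label{eq:products}
 E^*_0X_1X_2\cdots X_nE^*_0, \qquad\qquad E^*_0X_n\cdots X_2X_1E^*_0
\end{equation}
is a banded function of $(X_1,\ldots,X_n)$.

\begin{proposition} \label{prop:key}
Let $f$ be a banded map that vanishes whenever $X_2=E^*_0$. Then $f=0$.
\end{proposition}

\begin{proof}
Call a sequence $(X_1,\ldots,X_n)$ {\em live} if $f$ is nonzero on it, and
suppose that live sequences exist. Let $b \geq 0$ be the least degree of any
term of any live sequence. Let $k \geq 1$ be least such that some live sequence
has $\deg X_k=b$, and fix such a sequence.

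Write $P_0,P_1,\ldots$ for the primitive idempotents of $\D_{k+1}$. Let $S$ be
the set of pairs $(i,j)$ such that our sequence stays live when the neighbors
$X_{k-1},X_{k+1}$ are replaced by $P_i,P_j$. Since $X_0$ and $X_{n+1}$ are
fixed at $E^*_0$, we allow only $i=0$ if $k=1$, and only $j=0$ if $k=n$.
Expanding the neighbors in the basis $P_0,P_1,\ldots$ shows that $S$ is
nonempty. Let $m$ be the least integer that occurs as a coordinate of a pair in
$S$. As $f$ is banded,
\begin{equation} \label{eq:S}
 i \geq m, \qquad j \geq m, \qquad |i-j| \leq b
 \qquad\qquad \text{for all } (i,j) \in S.
\end{equation}

{\em Case 1: $m$ occurs as a second coordinate.}
If $k=1$, then $m=0$ and we have a live sequence with $X_2=E^*_0$, contrary to
the hypothesis. So $k>1$. The set $\{i \mid (i,m) \in S\}$ is nonempty, and by
\eqref{eq:S} it lies in $\{m,\ldots,m+b\}$. Keep $P_m$ in position $k+1$ and
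apply Lemma \ref{lem:interp} to $f$ as a function of $X_{k-1}$. We get a live
sequence with $\deg X_{k-1} \leq b$. This contradicts the choice of $b$ and $k$.

{\em Case 2: $m$ occurs only as a first coordinate.}
The set $\{j \mid (m,j) \in S\}$ is nonempty, and by \eqref{eq:S} it lies in
$\{m+1,\ldots,m+b\}$. Its members are positive, so $k<n$. Keep $P_m$ in
position $k-1$ and apply Lemma \ref{lem:interp} to $f$ as a function of
$X_{k+1}$. We get a live sequence with $\deg X_{k+1}<b$. This contradicts the
choice of $b$.
\end{proof}

\section{Word reversal and the bilinear form} \label{sec:form}

In this section the pair $A,A^*$ is sharp. Thus $E^*_0$ has rank $1$, and
$E^*_0XE^*_0$ is a scalar multiple of $E^*_0$ for every $X \in \End(V)$.

\begin{lemma} \label{lem:reverse}
For odd $n \geq 1$ and $X_k \in \D_k$ $(1 \leq k \leq n)$, the two products
\eqref{eq:products} are equal.
\end{lemma}

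\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n \geq 3$ the
difference $f$ of the two products is banded. Write $E^*_0X_1E^*_0=cE^*_0$ with
$c \in \K$. By induction,
\[
 f(X_1,E^*_0,X_3,\ldots,X_n)
 =c\,(E^*_0X_3\cdots X_nE^*_0-E^*_0X_n\cdots X_3E^*_0)=0.
\]
So $f=0$ by Proposition \ref{prop:key}.
\end{proof}

\begin{proofof}{Theorem \ref{thm:main}}
Let $\F$ be the free associative $\K$-algebra with $1$ on two letters $a,a^*$,
and let these letters act on $V$ as $A,A^*$. Let $x \mapsto \overline{x}$ be
the linear map on $\F$ that reverses each word, so that
$\overline{xy}=\overline{y}\,\overline{x}$. Fix a nonzero $\xi \in V^*_0$, and
define a linear map $\varphi:\F \to \K$ by
\[
 E^*_0\,x\xi=\varphi(x)\xi \qquad\qquad (x \in \F).
\]
Every word can be written as $a^{r_1}(a^*)^{r_2}\cdots a^{r_n}$ with $n$ odd
and all $r_k \geq 0$. Hence Lemma \ref{lem:reverse} gives
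$\varphi(\overline{x})=\varphi(x)$ for all $x \in \F$.

By Definition \ref{def:pair}(iv) we have $V=\F\xi$. We set
\begin{equation} \label{eq:form}
 \form{x\xi,y\xi}=\varphi(\overline{x}y) \qquad\qquad (x,y \in \F).
\end{equation}
The right side depends on $y$ only through $y\xi$. It equals
$\varphi(\overline{y}x)$, so it depends on $x$ only through $x\xi$. Therefore
\eqref{eq:form} defines a symmetric bilinear form on $V$. This form satisfies
\eqref{eq:adjoint}, because $\overline{ax}=\overline{x}a$ and
$\overline{a^*x}=\overline{x}a^*$. Its radical is invariant under $A,A^*$ by
\eqref{eq:adjoint}, and is not $V$ since $\form{\xi,\xi}=1$. So the radical is
$0$ by Definition \ref{def:pair}(iv).

Now let $(\;,\,)$ be any bilinear form that satisfies \eqref{eq:adjoint}. Since
$\xi=E^*_0\xi$ and $E^*_0$ is a polynomial in $A^*$,
\[
 (x\xi,y\xi)=(\xi,\overline{x}y\xi)=(\xi,E^*_0\,\overline{x}y\xi)
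 =\varphi(\overline{x}y)\,(\xi,\xi).
\]
Thus $(\;,\,)$ is $(\xi,\xi)$ times $\form{\;,\,}$.
\end{proofof}

The companion result \cite[Theorem 11.5]{NT:sharp} follows, again without the
hypothesis on parameter arrays; compare \cite[Theorem 1.5]{NT:structure}.

\begin{corollary}
Exactly one anti-automorphism of the $\K$-algebra $\End(V)$ fixes both $A$ and
$A^*$. Its square is the identity.
\end{corollary}

\begin{proof}
Taking adjoints with respect to $\form{\;,\,}$ gives such an
anti-automorphism, and its square is the identity because the form is
symmetric. For uniqueness it is enough to show that $A,A^*$ generate $\End(V)$.
By \eqref{eq:form} we have $xE^*_0\overline{y}v=\form{y\xi,v}\,x\xi$ for
$x,y \in \F$ and $v \in V$. Since $V=\F\xi$ and the form is nondegenerate, the
algebra generated by $A,A^*$ contains every map of rank $1$.
\end{proof}

\section{The parameter array} \label{sec:array}

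We next show that Proposition \ref{prop:key} also yields the hypothesis
\cite[Conjecture 11.1]{NT:sharp}. A {\em tridiagonal system} is a tridiagonal
pair together with listings of the eigenspaces as in Definition \ref{def:pair}.
Two systems are {\em isomorphic} if some linear bijection between the
underlying spaces intertwines the maps $A$, $A^*$, $E_i$, $E^*_i$ with their
counterparts. Put $\tau_i=(\lambda-\theta_0)\cdots(\lambda-\theta_{i-1})$.
By \cite[Theorem 4.6]{ITT}, for $0 \leq i \leq d$ the map
\[
 (A^*-\theta^*_1I)\cdots(A^*-\theta^*_iI)\,\tau_i(A)
\]
sends $V^*_0$ into itself. For a sharp system it therefore acts on $V^*_0$ as a
scalar $\zeta_i$. The three sequences $\{\theta_i\}_{i=0}^d$,
$\{\theta^*_i\}_{i=0}^d$, $\{\zeta_i\}_{i=0}^d$ make up the {\em parameter
array}, which is clearly an isomorphism invariant. Multiplying the displayed
map on both sides by $E^*_0$ and taking the trace, we find
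\begin{equation} \label{eq:zeta}
 \zeta_i=(\theta^*_0-\theta^*_1)\cdots(\theta^*_0-\theta^*_i)\,
 \tr(E^*_0\tau_i(A)E^*_0).
\end{equation}

\begin{theorem} {\rm \cite[Theorem 1.6]{NT:structure}}
Sharp tridiagonal systems over $\K$ with equal parameter arrays are isomorphic.
\end{theorem}

\begin{proof}
Mark the objects of the second system with a prime. Since the eigenvalues
agree, $A \mapsto A'$ and $A^* \mapsto A^{*\prime}$ induce algebra isomorphisms
$\D_k \to \D'_k$, $X \mapsto X'$. These preserve degrees and match the
primitive idempotents in order. We claim that for odd $n$,
\[
 \tr(E^*_0X_1\cdots X_nE^*_0)
 =\tr(E^{*\prime}_0X'_1\cdots X'_nE^{*\prime}_0)
 \qquad\qquad (X_k \in \D_k).
\]
For $n=1$ this follows from \eqref{eq:zeta}, as the $\tau_i(A)$ span $\D$. For
$n \geq 3$ the difference of the two sides is banded. If $X_2=E^*_0$, then the
left side factors as $\tr(E^*_0X_1E^*_0)\tr(E^*_0X_3\cdots X_nE^*_0)$ and the
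right side factors likewise, so they agree by induction. Proposition
\ref{prop:key} now gives the claim.

By the claim $\varphi=\varphi'$. Since the form \eqref{eq:form} is
nondegenerate, $y\xi=0$ if and only if $\varphi(\F y)=0$, and the same holds
for $\xi'$. Hence $y\xi \mapsto y\xi'$ is a well-defined linear bijection
$V \to V'$ that commutes with the action of $\F$. It is the required
isomorphism.
\end{proof}

\section{The algebra $E^*_0TE^*_0$} \label{sec:corner}

Here we drop the assumption that the pair is sharp. Let $T$ be the subalgebra
of $\End(V)$ generated by $\D$ and $\D^*$. In the next proof, part (i) comes
from Proposition \ref{prop:key}, part (ii) condenses the argument of
\cite[Sections 7, 8]{NT:towards}, and part (iii) is deduced as in
\cite{NT:structure}.

\begin{theorem} {\rm \cite[Theorems 1.3, 2.6]{NT:structure}}
Every tridiagonal pair has these properties.
\begin{itemize}
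\item[\rm (i)] The set $E^*_0\D E^*_0$ generates the algebra $E^*_0TE^*_0$.
\item[\rm (ii)] This algebra is commutative.
\item[\rm (iii)] If $\K$ is algebraically closed, then the pair is sharp.
\end{itemize}
\end{theorem}

\begin{proof}
(i): Let $C$ be the subalgebra of $E^*_0TE^*_0$ generated by $E^*_0\D E^*_0$.
The products $E^*_0X_1\cdots X_nE^*_0$ with $n$ odd and $X_k \in \D_k$ span
$E^*_0TE^*_0$, and they lie in $C$ when $n=1$. For $n \geq 3$, the class of
this product in the vector space $\End(V)/C$ is a banded map. By induction it
vanishes when $X_2=E^*_0$, so it is zero by Proposition \ref{prop:key}.

(ii): We show that $g(X,Z)=E^*_0(XYZ-ZYX)E^*_0$ vanishes for all $X,Z \in \D$
and $Y \in \D^*$; the case $Y=E^*_0$ then gives the result, by (i). By
linearity we may take $Y=(A^*-\theta^*_0I)\cdots(A^*-\theta^*_{t-1}I)$ with
$0 \leq t \leq \delta$. This is a combination of the $E^*_r$ with $r \geq t$,
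so Lemma \ref{lem:band} gives $g(X,Z)=0$ when $\deg Z<t$. Suppose $g \neq 0$,
and let $i$ be least such that $g(E_i,\cdot) \neq 0$. If $g(E_i,E_j) \neq 0$,
then $j>i$ because $g$ is alternating, and $j \leq i+t$ because
$\deg Y \leq t$. By Lemma \ref{lem:interp}, $g(E_i,Z) \neq 0$ for some $Z$ with
$\deg Z<t$, a contradiction.

(iii): By (ii), the algebra $E^*_0TE^*_0$ has a common eigenvector
$\xi \in V^*_0$. Since $V=T\xi$, we get $V^*_0=E^*_0TE^*_0\xi=\K\xi$.
\end{proof}

\section{Directions for further research}

Nomura and Terwilliger \cite{NT:shape} proved, by a detailed analysis of zigzag
words, that every tridiagonal pair satisfies
$\dim V_i \leq \binom{d}{i}\dim V_0$ for $0 \leq i \leq d$.

\begin{problem}
Derive this bound by an extremal argument like the one in Section
\ref{sec:banded}.
\end{problem}

\bigskip\noindent
{\bf Keywords.}
Tridiagonal pair, bilinear form, anti-automorphism, Lagrange interpolation.

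\noindent
{\bf 2020 Mathematics Subject Classification.}
15A21, 15A63, 05E30.

\end{document}
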